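\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\DM}{DM}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\pmb a}
\newcommand{\bb}{\pmb b}
\newcommand{\bal}{\pmb\alpha}
\newcommand{\bbe}{\pmb\beta}
\newcommand{\HH}{\mathbf H}
\newcommand{\Hred}{\mathbf H^{\mathrm{red}}}
\newcommand{\cA}{\mathcal A}
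\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Vb}{\overline V}
\newcommand{\Xb}{\overline X}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Cb}{\overline C}
\newcommand{\ku}[1]{\langle #1\rangle}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}

\begin{document}

\title[Projective models of Euler's hypergeometric family]{Projective models of Euler's hypergeometric family and their Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Kelly and Voight factored the zeta function of a partial compactification of the cyclic covers attached to Euler's integral. For all parameters, we complete these covers to a projective family with quotient singularities and to a smooth projective family, both over $\Z[1/m]$. We decompose their relative Chow motives into twists of primitive hypergeometric motives and Jacobi motives, with explicit multiplicities. This determines every cohomology group, as a Galois representation and as a Hodge structure.
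\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Euler's integral exhibits a hypergeometric function with rational parameters as a period of a cyclic cover. We use the symmetric form of this cover due to Kelly--Voight \cite{KV}. Fix $n,m\geq1$ and $\ba,\bb\in\Z^n$, and let $T=\PP^1\smallsetminus\{0,1,\infty\}$ over $\Z[1/m]$, with coordinate $t$. Let $V\subset T\times\Gm^n$ be the hypersurface $tx_1\cdots x_n=1$, and let $U\subseteq V$ be the open set where all $x_i\neq1$. The cover $Y\to U$ is
\begin{equation}
Y\colon\quad y^m=f(x):=\prod_{i=1}^n(-x_i)^{a_i}(1-x_i)^{b_i-a_i}.
\end{equation}
The main theorem of \cite{KV} extends $Y$ to a finite cover $X$ of $V$ and, for rational $t$, writes the zeta function of $X_t$ away from the bad primes as a product over $d\mid m$. Each factor is a hypergeometric $L$-series, a twisted zeta function of a torus (or its inverse), or $1$.

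That theorem leaves three things to be desired. The variety $X_t$ is affine and in general singular. Its zeta function sees only the alternating sum of the cohomology groups. Finally, the hypergeometric factors may be reducible and of mixed weight. One would like a smooth projective model whose motive is a direct sum of explicit pure pieces. We construct one, with no hypothesis on $\ba,\bb,m$.

\subsection{Results}

Let $d\mid m$ and $\bal,\bbe\in(\frac1d\Z/\Z)^n$, viewed as a list of pairs $(\alpha_i,\beta_i)$ indexed by $[n]=\{1,\dots,n\}$. Put $\Delta=\{i:\alpha_i=\beta_i\}$. As in \cite{KV}, the parameters are \emph{nondegenerate} if $\Delta=\emptyset$, and \emph{isotypically degenerate for $\gamma$} if $\{\alpha_i:i\in\Delta\}=\{\gamma\}$. They are \emph{primitive} if $\alpha_i\neq\beta_j$ for all $i,j$. For $\gamma\in\frac1d\Z/\Z$, let
\[
u_\gamma=\#\{i:\alpha_i=\gamma\neq\beta_i\},\quad
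v_\gamma=\#\{i:\alpha_i\neq\gamma=\beta_i\},\quad
e_\gamma=\#\{i:\alpha_i=\gamma=\beta_i\},
\]
and when $e_\gamma\geq1$ define the polynomial
\begin{equation}
N_\gamma(L)=\sum_k\binom{e_\gamma-1}{k-u_\gamma}\binom{e_\gamma-1}{k-v_\gamma}L^k .
\end{equation}

Our motives have coefficients in $E=\Q(\zeta_m)$, and we often omit the sign $\otimes$. The building blocks are Chow motives over $T_d=T\otimes\Z[\zeta_d]$, defined in \S\ref{sec:kummer} and \S\ref{sec:eigen}. They are the Lefschetz motive $\LL$, the Kummer motives $\ku{\phi}^\gamma$ of units $\phi$, the Jacobi motives $J(\lambda,\mu)$, and, for \emph{primitive} parameters, the period-normalized hypergeometric motive $\HH(\bal,\bbe)$, of rank $n$ and weight $n-1$. Put
\begin{equation}\label{eq:psi}
\Psi_\gamma=\ku{(-1)^nt}^{-\gamma}\ \bigotimes_{k\in\Delta}\ku{-1}^{\alpha_k-\gamma}\bigotimes_{k:\ \alpha_k,\beta_k,\gamma\text{ distinct}}J(\alpha_k-\gamma,\gamma-\beta_k).
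\end{equation}
This motive has rank one. At rational $t$ it realizes a Hecke Grossencharacter $\psi_\gamma$ of $\Q(\zeta_d)$, by Weil \cite{Weil}.

Any list of pairs can be made primitive by the following moves, each of which carries a factor. Different letters denote different elements.
\begin{enumerate}
\item[(R0)] Delete a pair $(\gamma,\gamma)$. The factor is $\ku{-1}^\gamma$.
\item[(R1)] Replace $(\alpha,\gamma),(\gamma,\beta)$ by $(\alpha,\beta)$. The factor is $\ku{-1}^\gamma J(\beta-\gamma,\gamma-\alpha)$.
\item[(R2)] Delete two pairs $(\alpha,\gamma),(\gamma,\alpha)$. The factor is $\LL$.
\end{enumerate}
Let $\Hred(\bal,\bbe)$ be the tensor product of these factors with the motive $\HH$ of the final primitive list, or $0$ if that list is empty. We will see that it does not depend on the moves chosen. Write $\Ind_d$ for direct image along $T_d\to T$.

\begin{thm}\label{thm:proj}
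The family $Y$ has a $\mu_m$-equivariant compactification $\Xb$, projective over $T$, whose fibers have only abelian quotient singularities, with an isomorphism of Chow motives over $T$
\[
h(\Xb)\simeq\bigoplus_{d\mid m}\Ind_d
\begin{cases}
\Hred(\ba/d,\bb/d),&\text{if $\ba/d,\bb/d$ is nondegenerate;}\\
\Psi_\gamma\otimes N_\gamma(\LL),&\text{if $\ba/d,\bb/d$ is isotypically degenerate for $\gamma$;}\\
0,&\text{otherwise.}
\end{cases}
\]
Here $\Psi_\gamma$ and $N_\gamma$ are formed with the parameters $\ba/d,\bb/d$.
\end{thm}

The part of $\Xb$ over $V$ is the normalization of $X$. So the three cases of \cite{KV} survive both compactification and the passage from zeta functions to motives. The same building blocks suffice for a smooth model.

\begin{thm}\label{thm:smooth}
The family $Y$ has a $\mu_m$-equivariant compactification $\Xt\to\Xb$, smooth and projective over $T$, whose boundary is a relative simple normal crossing divisor, with an isomorphism of Chow motives over $T$
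\[
h(\Xt)\simeq\bigoplus_{d\mid m}\Ind_d\Bigl(\Hred(\ba/d,\bb/d)\otimes A_d(\LL)\ \oplus\bigoplus_{\gamma\in\frac1d\Z/\Z}\Psi_\gamma\otimes B_{d,\gamma}(\LL)\Bigr).
\]
The polynomials $A_d,B_{d,\gamma}\in\Z_{\geq0}[L]$ are given by \eqref{eq:AB} in terms of a subdivision of an explicit fan. If $\ba/d,\bb/d$ is nondegenerate then $A_d=1$, and if it is primitive then also every $B_{d,\gamma}=0$.
\end{thm}

Both theorems specialize to every $t\neq0,1$ in every field of characteristic prime to $m$. For brevity, we spell out the realizations only for $\Xb$.

\begin{cor}\label{cor:real}
\textup{(a)} For $t\in\Q\smallsetminus\{0,1\}$ and each $i$, the series $L(H^i(\Xb_t),s)$ is the product over $d\mid m$ of the following $L$-series over $\Q(\zeta_d)$:
\[
\begin{cases}
L(\Hred(\ba/d,\bb/d)_t,s),&\text{in the nondegenerate case, if $i=n-1$;}\\
L(\psi_\gamma,s-k)^{\binom{e_\gamma-1}{k-u_\gamma}\binom{e_\gamma-1}{k-v_\gamma}},&\text{in the isotypic case, if $i=w_\gamma+2k$;}\\
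1,&\text{otherwise.}
\end{cases}
\]
Here $w_\gamma=n-u_\gamma-v_\gamma-e_\gamma$. The identity comes from an isomorphism of Galois representations, so it includes the bad Euler factors.

\textup{(b)} Let $\rho(\gamma)$ count the $i\notin\Delta$ for which $\gamma$ lies in the open arc of $\R/\Z$ running from $\alpha_i$ to $\beta_i$ in the positive direction. For $t\in\C\smallsetminus\{0,1\}$, the Hodge polynomial $\sum h^{p,q}(\Xb_t)\sx^p\sy^q$ is the sum, over the parameters $k\ba/m,k\bb/m$ with $k\in\Z/m\Z$, of
\[
\sum_\gamma\ \sum_{v_\gamma\leq j<u_\gamma}\sx^{\rho(\gamma)+j}\sy^{n-1-\rho(\gamma)-j},\qquad
\sx^{\rho(\gamma)}\sy^{w_\gamma-\rho(\gamma)}N_\gamma(\sx\sy),\qquad\text{or}\quad0,
\]
according to the three cases of Theorem \ref{thm:proj}.
\end{cor}

The two theorems cannot be merged. Every smooth projective model on which the $x_i$ extend to maps to $\PP^1$ contains the cohomology of $\Xb_t$. For some parameters it must also contain hypergeometric summands coming from degenerate $d$ (Proposition \ref{prop:min} and \S\ref{sec:threefold}). We do not treat the fiber $t=1$.

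The proof rests on a compactification of $U$ with $n^2$ boundary divisors, along which $f$ has the orders $\pm(a_i-b_j)$. When $\alpha_i=\beta_j$ for some $i\neq j$, the affine motive acquires terms of lower weight, and we show that the boundary cancels them exactly. This gives an identity in a Grothendieck group, which Proposition \ref{prop:crit} turns into an isomorphism.

\subsection{Comparison with previous results}

For $n=2$, smooth projective models were studied by Archinard \cite{Arc}, and their zeta functions by Golfieri Madriaga--Pacetti--Rodriguez Villegas \cite{GPR}. For general $n$, the closest result is \cite{KV}. Katz \cite[Chapter 8]{Katz96} realizes an irreducible hypergeometric local system in the top weight quotient of the cohomology of an affine family, and Patrikis--Taylor \cite{PT} obtain from this a motive for motivated cycles. Asakura \cite{Asa} constructs smooth projective compactifications of a different hypergeometric family. Our concern is the entire motive of a compactification, for which the imprimitive and degenerate parameters must be dealt with.

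Beukers--Cohen--Mellit \cite{BCM} count points on compactified toric hypersurfaces for parameters defined over $\Q$. Abdelraouf \cite{Abd} extends their count to quasi-smooth models whose parameters satisfy $\sum_i(\alpha_i-\beta_i)\in\frac12\Z$. The idea of compactifying with staircase triangulations, and the resulting products of binomial coefficients, go back to \cite{BCM}. The particular fan that we use comes from the triangulation of the root polytope in \cite{ABHPS}.

Convolution as a source of hypergeometric sheaves is due to Katz, and Lemma \ref{lem:merge} is a motivic form of his cancellation theorem \cite[\S8.4]{Katz}. The proof of Proposition \ref{prop:crit} uses ideas from Bondarko's weight structures \cite{Bon}. Proposition \ref{prop:res} is a motivic form of the decomposition theorem for toric maps \cite{Sta,dCMM}. For primitive parameters, the Hodge numbers in Corollary \ref{cor:real}(b) are, up to a shift, those conjectured by Corti--Golyshev \cite{CG} and proved by Fedorov \cite{Fed}.

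\section{Motives and integral representations}

In this section, we set up a calculus of motives that imitates character sums. We then give a criterion for lifting identities to isomorphisms.

\subsection{Setup}

Let $\DM(S)$ be the triangulated category of constructible Beilinson motives over a scheme $S$, with coefficients in $E$ \cite{CD}. For $p\colon Z\to S$ separated of finite type and $K\in\DM(Z)$, write
\[ \int_ZK=p_!K,\qquad h(Z)=\int_Z\one . \]
These objects realize to the compactly supported cohomology of the fibers. We have $\LL=h(\A^1)$, and we put $\mathbf G=h(\Gm)=\LL\oplus\one[-1]$.

We use the following standard properties \cite{CD}. Base change and the projection formula hold, and hence so do the rules of Fubini and K\"unneth. For $Z'\subseteq Z$ closed, there is a localization triangle
\[ \int_{Z\smallsetminus Z'}K\to\int_ZK\to\int_{Z'}K. \]
An object vanishes if its stalks, that is, its pullbacks to geometric points, all vanish. A morphism that vanishes at the generic point of an integral scheme vanishes on a dense open set.

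For $S$ regular, a \emph{Chow motive} is a direct summand of $h(W)$ with $W$ smooth and projective over $S$. Morphisms between Chow motives are correspondences modulo rational equivalence, with coefficients in $E$.

\begin{lem}\label{lem:spread}
Two Chow motives $M,M'$ over $T_d$ that are isomorphic at the generic point are isomorphic.
\end{lem}

\begin{proof}
By taking closures of cycles, extend a pair of inverse isomorphisms to $\phi\colon M\to M'$ and $\psi\colon M'\to M$. Then $z=1-\psi\phi$ vanishes at the generic point. It vanishes at every point, by specialization of cycles \cite[\S20.3]{Ful} applied along a regular system of parameters. So it vanishes on each stratum of a finite stratification of $T_d$. If an endomorphism vanishes on an open set and on its complement, then its square vanishes, by the localization triangle. Hence $z$ is nilpotent and $\psi\phi$ is invertible. The same holds for $\phi\psi$.
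\end{proof}

\subsection{Kummer and Jacobi motives}\label{sec:kummer}

We work over $\Z[1/m,\zeta_d]$, with exponents in $\frac1d\Z/\Z$. For a unit $\phi$, the direct image of $\one$ from the $\mu_d$-torsor $y^d=\phi$ is a sum of rank one eigenmotives $\ku\phi^{k/d}$. We index them so that geometric Frobenius acts by the $k$th power of the $d$th power residue symbol of $\phi$. The symbol $\ku\phi^\gamma$ is multiplicative in $\phi$ and additive in $\gamma$. The $d$th power map induces an automorphism of $h(\Gm)$, so
\begin{equation}\label{eq:orth}
\int_{\Gm}\ku x^\gamma=0\qquad(\gamma\neq0).
\end{equation}
For $\lambda,\mu,\lambda+\mu\neq0$, put
\[ J(\lambda,\mu)=\int_{y\neq0,1}\ku y^\lambda\ku{1-y}^\mu . \]
This is an eigenmotive of the Fermat curve of degree $d$ (see \cite{Ots}). Its cohomology is a line in degree $1$, on which Frobenius acts by minus the Jacobi sum.

On $\Gm$, let $K_{\alpha,\beta}=\ku{-x}^\alpha\ku{1-x}^{\beta-\alpha}$. If $\alpha\neq\beta$ we extend it by zero at $x=1$, and if $\alpha=\beta$ we mean $\ku{-x}^\alpha$ on all of $\Gm$. Note that also
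\begin{equation}\label{eq:inf}
K_{\alpha,\beta}=\ku{-x}^\beta\ku{1-1/x}^{\beta-\alpha}.
\end{equation}

\begin{lem}\label{lem:mellin}
We have
\[
\int_{\Gm}K_{\alpha,\beta}\ku{-x}^{-\gamma}\simeq
\begin{cases}
J(\alpha-\gamma,\gamma-\beta),&\text{if $\alpha,\beta,\gamma$ are distinct;}\\
\one[-1],&\text{if exactly one of $\alpha,\beta$ equals $\gamma$;}\\
\mathbf G,&\text{if $\alpha=\beta=\gamma$;}\\
0,&\text{if $\alpha=\beta\neq\gamma$.}
\end{cases}
\]
\end{lem}

\begin{proof}
In the first case, substitute $y=x/(x-1)$. If $\alpha=\gamma\neq\beta$, the integrand is $\ku{1-x}^{\beta-\alpha}$. Its integral over $\A^1$ vanishes by \eqref{eq:orth} and its restriction to $x=0$ is $\one$, so localization gives $\one[-1]$. If $\beta=\gamma\neq\alpha$, use \eqref{eq:inf} and replace $x$ by $1/x$. The third case is the definition of $\mathbf G$, and the fourth is \eqref{eq:orth}.
\end{proof}

\subsection{From classes to isomorphisms}

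Here the base is a field of characteristic zero. Write $[M]$ for the class of $M$ in the Grothendieck ring of $\DM$. Let $\cA$ be the category of direct summands of motives of disjoint unions of products of smooth projective curves, not necessarily geometrically connected. It is closed under $\otimes$ and contains $\LL$ and all Kummer and Jacobi motives. We need four facts.
\begin{enumerate}
\item[(i)] For Chow motives $M,M'$ and $i>0$, we have $\Hom(M,M'[i])=0$ \cite[\S6]{Bon}. In particular, extensions of Chow motives split.
\item[(ii)] Chow motives with the same class are isomorphic modulo numerical equivalence. Indeed, $\DM$ has the same Grothendieck group as the category of all Chow motives \cite[\S\S5.3, 6]{Bon}, and numerical motives are semisimple \cite{Jan}.
\item[(iii)] Numerically trivial endomorphisms of any $F\in\cA$ are nilpotent \cite{Kim}. Hence $\End(F)$ is semilocal, and numerically isomorphic objects of $\cA$ are isomorphic.
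\item[(iv)] If $\End(F)$ is semilocal and $M\oplus F\simeq M'\oplus F$, then $M\simeq M'$. For modules this is Evans's theorem \cite{Eva}, and the functor $\Hom(M\oplus M'\oplus F,-)$ reduces us to that case.
\end{enumerate}
Let $\cA^+$ be the smallest class of objects that is closed under extensions and contains $F[-i]$ for all $F\in\cA$ and $i\geq0$. It is closed under $\otimes$.

\begin{prop}\label{prop:crit}
Let $M,M'$ be Chow motives with $[M]=[M']$. Suppose that some object $C$ has morphisms $C\to M$ and $C\to M'$ whose cones lie in $\cA^+$. Then $M\simeq M'$.
\end{prop}

\begin{proof}
Let $B\in\cA^+$, and let $M''$ be any Chow motive. By (i), we have $\Hom(B[-1],M'')=0$. We claim that every $\phi\colon B\to M''$ factors through an object of $\cA$. This is clear for $B=F[-i]$. Suppose that it holds for the outer terms of a triangle $B_1\to B\to B_2$ in $\cA^+$. Then $\phi|_{B_1}$ factors as $B_1\to F_1\to M''$ with $F_1\in\cA$, and $B_1\to F_1$ extends to $B$ because $\Hom(B_2[-1],F_1)=0$. The difference between $\phi$ and $B\to F_1\to M''$ factors through $B_2$, hence through some $F_2\in\cA$. So $\phi$ factors through $F_1\oplus F_2$, which proves the claim.

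By the same vanishing, there are morphisms $\phi\colon M\to M'$ and $\psi\colon M'\to M$ compatible with the maps from $C$. Then $1-\psi\phi$ vanishes on $C$. It therefore factors through the cone of $C\to M$, and so through $\cA$. Likewise $1-\phi\psi$ factors through $\cA$.

Write $1=\psi\phi+\psi'\phi'$ with $\phi'\colon M\to F$, $\psi'\colon F\to M$ and $F\in\cA$. Then $(\phi,\phi')$ makes $M$ a summand of $M'\oplus F$. All four matrix entries of the complementary idempotent factor through $\cA$, so its image $F'$ lies in $\cA$. Thus $M\oplus F'\simeq M'\oplus F$, and $[F']=[F]$. By (ii) and (iii) we get $F'\simeq F$, and (iv) finishes the proof.
\end{proof}

\begin{cor}\label{cor:crit}
Let $M\in\cA^+$ be a Chow motive with $[M]=[\Psi]\,N([\LL])$, where $N\in\Z[L]$ and $\Psi\in\cA$ has one-dimensional cohomology. Then $N\in\Z_{\geq0}[L]$ and $M\simeq\Psi\otimes N(\LL)$.
\end{cor}

\begin{proof}
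Split $N=N^+-N^-$ according to the signs of the coefficients. Proposition \ref{prop:crit} with $C=0$ gives $M\oplus\Psi N^-(\LL)\simeq\Psi N^+(\LL)$. Comparing cohomological degrees shows that $N^-=0$.
\end{proof}

\section{Projective models for the integral representation}

In this section, we compactify $U$, and then construct $\Xb$ and $\Xt$ by normalization.

\subsection{The base}

A \emph{staircase} is a subset $s\subset[n]^2$ that is a chain for the product order, and whose set $P(s)$ of first coordinates is disjoint from its set $Q(s)$ of second coordinates. We allow $s=\emptyset$. Put $r(s)=\#P(s)+\#Q(s)-\#s$. Let $\Lambda\subset\Z^n$ be the lattice of vectors with sum zero, and let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$.

\begin{lem}[cf.\ \cite{ABHPS}]
The cones spanned by $\{\epsilon_i-\epsilon_j:(i,j)\in s\}$, for $s$ a staircase, form a smooth projective fan for $\Lambda$.
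\end{lem}

\begin{proof}
Let $w\in\Lambda_\R$. Cut an interval into consecutive pieces of lengths $w_i$, for the $i$ with $w_i>0$ in increasing order. Cut it a second time into pieces of lengths $-w_j$, for the $j$ with $w_j<0$ in increasing order. Let $\lambda_{ij}$ be the length of the overlap of pieces $i$ and $j$. Then $w=\sum\lambda_{ij}(\epsilon_i-\epsilon_j)$, and $\lambda$ is supported on a staircase. Any nonnegative expression for $w$ supported on a staircase is this one, as we see by laying its coefficients end to end in the order of the chain. Moreover, $\lambda$ is integral when $w$ is. So the cones form a complete smooth fan.

Let $\varphi(w)$ be the minimum of $\sum(2n^2-ij)\lambda_{ij}$ over all nonnegative expressions for $w$. Trading $(i,j),(j,k)$ for $(i,k)$, or for nothing if $i=k$, lowers the cost. So does trading $(i,j),(i',j')$ for $(i,j'),(i',j)$ when $i<i'$ and $j>j'$. Hence the staircase expression is the unique minimizer. It follows that $\varphi$ is convex and that its domains of linearity are exactly the maximal cones.
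\end{proof}

The section $(1/t,1,\dots,1)$ identifies $V$ with the torus over $T$ with cocharacter lattice $\Lambda$. Let $\Vb\supseteq V$ be the smooth projective toric scheme of this fan, with orbits $O_s$. Each $x_i$ extends to a morphism $\Vb\to\PP^1$, because $w_i$ does not change sign on any cone. For $i\neq j$, let $D_{ij}$ be the toric divisor of $\epsilon_i-\epsilon_j$. Let $D_{ii}$ be the divisor $x_i=1$. Then $D=\bigcup_{i,j}D_{ij}$ is the complement of $U$, and the order of $f$ along $D_{ij}$ is
\begin{equation}\label{eq:c}
c_{ij}=a_i-b_j\quad(i\neq j),\qquad c_{ii}=b_i-a_i .
\end{equation}

Let $s\neq\emptyset$, with $P=P(s)$ and $Q=Q(s)$. On $O_s$ we have $x_i=0$ for $i\in P$ and $x_j=\infty$ for $j\in Q$. The graph on $P\cup Q$ with edge set $s$ is a forest, since the corresponding vectors are independent. So it has $r=r(s)$ components. Let $\xi_l$ be the product of the $-x_i$ over the vertices of the $l$th component. By computing the characters orthogonal to the cone, we find that the $\xi_l$ and the $x_k$ with $k\notin P\cup Q$ are units near $O_s$, and that they identify $O_s$ with the torus
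\begin{equation}\label{eq:orbit}
(-1)^nt\,\xi_1\cdots\xi_r\prod_{k\notin P\cup Q}(-x_k)=1.
\end{equation}
In particular, these $x_k$ are part of a coordinate system on $O_s$. On $O_\emptyset=V$, any $n-1$ of the $x_k$ are coordinates, and not all $x_k$ equal $1$ because $t-1$ is a unit. Hence $D$ is a relative simple normal crossing divisor.

Call $\sigma\subseteq[n]^2$ a \emph{face} if $D_\sigma=\bigcap_{(i,j)\in\sigma}D_{ij}$ is nonempty, with $D_\emptyset=\Vb$. Identify subsets of $[n]$ with subsets of the diagonal. Then the faces are the sets $s\cup I$, where $s$ is a staircase and $I\subsetneq[n]$ is disjoint from $P(s)\cup Q(s)$.

\subsection{Compactification and resolution}\label{sec:models}

Let $\Sigma_0$ be the fan in $\R^{n\times n}$ of the coordinate cones $\R_{\geq0}^\sigma$, for $\sigma$ a face, and consider the lattice
\[ \Lambda_m=\Bigl\{w\in\Z^{n\times n}:\sum c_{ij}w_{ij}\equiv0\pmod m\Bigr\}. \]
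Let $\Sigma$ be obtained from $\Sigma_0$ by a sequence of star subdivisions. Such a subdivision corresponds to the normalized blowup of a monomial ideal \cite[Chapters I, II]{KKMS}. Blow up $\Vb$ along the same ideal in the local equations of the $D_{ij}$, and let $X_\Sigma$ be the normalization of the result in $Y$. It is projective over $T$, it contains $Y$, and the action of $\mu_m$ extends to it.

Consider a point of $\Vb$ lying on exactly the divisors indexed by $\sigma$. On an \'etale neighborhood $\Omega$ of it, local equations $z_{ij}$ define a smooth map $\Omega\to\A^\sigma_T$. We may assume that $\Omega$ lies over $T_m$ and that $f$ is $\prod z_{ij}^{c_{ij}}$ times the $m$th power of a unit. The cover $y^m=\prod z_{ij}^{c_{ij}}$ of $\Gm^\sigma$ is a disjoint union of copies of the isogeny given by $\Lambda_m\cap\Z^\sigma\subseteq\Z^\sigma$. Normalization commutes with smooth base change. So over $\Omega$, the scheme $X_\Sigma$ is a disjoint union of copies of
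\begin{equation}\label{eq:local}
\Omega\times_{\A^\sigma_T}\bigl(\text{the toric $T$-scheme of $\Sigma|_\sigma$ for the lattice $\Lambda_m\cap\Z^\sigma$}\bigr).
\end{equation}
The orbit closures in these charts define a closed stratum of $X_\Sigma$ for each cone of $\Sigma$.

We put $\Xb=X_{\Sigma_0}$. This is the normalization of $\Vb$ in $Y$, and by \eqref{eq:local} its fibers have abelian quotient singularities. Its closed stratum $Z_\sigma$ is the reduced preimage of $D_\sigma$.

By \cite[Theorem 11.1.9]{CLS}, we can choose $\Sigma$ to be smooth for $\Lambda_m$. Fix such a choice and put $\Xt=X_\Sigma$. By \eqref{eq:local}, it is smooth over $T$ and its boundary is a relative simple normal crossing divisor.

\begin{lem}\label{lem:chow}
For every face $\sigma$, the motive $h(Z_\sigma)$ is a Chow motive over $T$.
\end{lem}

\begin{proof}
Adjoining $\zeta_m$ and $m$th roots of all $x_i$ and $1-x_i$ gives an \'etale Galois cover of $Y$, with group $\Gamma$ say. Let $W$ be the normalization of $\Vb$ in this cover. Since the staircase fan is smooth, the divisors of the $x_i$ and $1-x_i$ locally generate all divisors supported on $D$. So \'etale locally, $W$ is a disjoint union of copies of the cover that extracts an $m$th root of each $z_{ij}$. Hence the reduced preimage $W_\sigma$ of $D_\sigma$ is smooth and projective over $T$. The group $\Gamma$ is transitive on the geometric fibers of $W_\sigma\to Z_\sigma$. Checking on stalks over $Z_\sigma$, we get $h(Z_\sigma)\simeq h(W_\sigma)^\Gamma$.
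\end{proof}

For $\tau\in\Sigma$, let $\bar\tau$ be the smallest face whose cone contains $\tau$. Stanley's local $h$-polynomial \cite{Sta} of a face $\sigma$ is
\begin{equation}\label{eq:localh}
\ell_\sigma(L)=\sum_{\tau\in\Sigma,\ \bar\tau\subseteq\sigma}(-1)^{\#\sigma-\#\bar\tau}(L-1)^{\#\bar\tau-\dim\tau}.
\end{equation}

\begin{prop}\label{prop:res}
We have $\ell_\sigma\in\Z_{\geq0}[L]$ and $h(\Xt)\simeq\bigoplus_\sigma h(Z_\sigma)\otimes\ell_\sigma(\LL)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:spread} and \ref{lem:chow}, we may work over $\Q(t)$. Consider one star subdivision of a simplicial fan, along a ray $\theta$ in the relative interior of a cone $\kappa$. Let $\pi$ be the resulting map of models, and denote the closed strata of its target and source by $Z$ and $Z'$. The new cones are the old cones $\nu\not\supseteq\kappa$, together with the cones $\nu+\theta$ for those $\nu\not\supseteq\kappa$ such that $\nu+\kappa$ is an old cone.

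Let $c$ be the number of rays of $\kappa$ outside $\nu$. By \eqref{eq:local}, the reduced geometric fibers of $Z'_{\nu+\theta}\to Z_{\nu+\kappa}$ are complete toric varieties of dimension $c-1$, with $c$ rays if $c>1$. So they are finite quotients of $\PP^{c-1}$. Checking on stalks, we see that the powers of an ample class give an isomorphism
\[ \bigoplus_{k=0}^{c-1}\one_{Z_{\nu+\kappa}}\otimes\LL^k\xrightarrow{\ \sim\ }\pi_*\one_{Z'_{\nu+\theta}}. \]
The map $Z'_\nu\to Z_\nu$ is an isomorphism away from $Z_{\nu+\kappa}$, whose preimage is $Z'_{\nu+\theta}$. (Both are empty if $\nu+\kappa$ is not a cone.) So the cone of $\one_{Z_\nu}\to\pi_*\one_{Z'_\nu}$ is the same sum with $k=0$ omitted.

By induction, the direct image of $\one_{\Xt}$ on $\Xb$ is an iterated extension of objects $\one_{Z_\sigma}\otimes\LL^k$. Let $\ell'_\sigma\in\Z_{\geq0}[L]$ record their multiplicities. After integrating over $\Xb$, the extensions split, by Lemma \ref{lem:chow} and fact (i).

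Finally, take a geometric point of the open stratum of $\sigma$. By \eqref{eq:local}, the fiber of $\Xt\to\Xb$ over it consists of one torus of dimension $\#\sigma-\dim\tau$ for each $\tau$ with $\bar\tau=\sigma$. Hence
\[ \sum_{\sigma'\subseteq\sigma}\ell'_{\sigma'}=\sum_{\bar\tau=\sigma}(L-1)^{\#\sigma-\dim\tau}, \]
and M\"obius inversion gives $\ell'_\sigma=\ell_\sigma$.
\end{proof}

\section{Hypergeometric motives}

In this section, we split the cover into eigenmotives and study how a repeated parameter cancels.

\subsection{Eigenmotives}\label{sec:eigen}

Let $\bal=\ba/d$ and $\bbe=\bb/d$, and work over $T_d$. By \eqref{eq:c}, away from the divisors $D_{ij}$ with $\alpha_i\neq\beta_j$, the function $f$ is locally a unit times a $d$th power. So $\ku f^{1/d}$ extends to a rank one motive on the complement of these divisors. Let $\cL=\cL_{\bal,\bbe}$ be its further extension by zero to $\Vb$. On $V$ we have $\cL=\bigotimes_kK_{\alpha_k,\beta_k}(x_k)$.

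\begin{lem}\label{lem:eigen}
For every face $\sigma$, the object $\int_{D_\sigma}\cL$ is a Chow motive over $T_d$, and
\[ h(Z_\sigma)\simeq\bigoplus_{d\mid m}\Ind_d\int_{D_\sigma}\cL_{\ba/d,\bb/d}. \]
\end{lem}

\begin{proof}
Let $\pi\colon\Xb\to\Vb$ be the projection. The quotient $\Xb/\mu_{m/d}$ is the normalization of $\Vb$ in $y^d=f$. It is a $\mu_d$-torsor away from the $D_{ij}$ with $d\nmid c_{ij}$, and its points over these divisors have nontrivial stabilizers. So over $T_d$, the motive $\cL$ is the eigensummand of $\pi_*\one$ for a character of $\mu_m$ of order $d$. By adjunction we get maps $\Ind_d\cL_{\ba/d,\bb/d}\to\pi_*\one$. At a geometric point, the choices of $\zeta_d$ account for each character of order $d$ exactly once, so the sum of these maps is an isomorphism. Now integrate over $D_\sigma$ and apply Lemma \ref{lem:chow}.
\end{proof}

If $\bal,\bbe$ are primitive, then $\cL$ vanishes on all of $D$. In that case we define the Chow motive
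\begin{equation}\label{eq:H}
\HH(\bal,\bbe)=\int_U\ \bigotimes_k\ku{-x_k}^{\alpha_k}\ku{1-x_k}^{\beta_k-\alpha_k}=\int_{\Vb}\cL .
\end{equation}
Its cohomology vanishes in degrees below $n-1$, because $U_t$ is smooth and affine. It vanishes in higher degrees by Poincar\'e duality on $\Xb_t$, which pairs it with $\HH(-\bal,-\bbe)$. By inclusion and exclusion, its rank is $(-1)^{n-1}\chi(U_t)=n$. By the trace formula and \cite[\S4.5]{KV}, the trace of Frobenius on its cohomology is $(-1)^nH_q(\bal,\bbe,t)$, where $H_q$ is the period-normalized hypergeometric sum.

\subsection{Convolution}

For $K,K'\in\DM(\Gm)$, let $K*K'$ be the direct image with compact supports of $K(x_1)K'(x_2)$ under $w=x_1x_2$. This product is commutative and associative, and its unit is the skyscraper $\one_{\{1\}}$. A change of variables gives
\begin{equation}\label{eq:convkummer}
K*\ku w^\gamma\simeq\ku w^\gamma\otimes\int_{\Gm}K\ku x^{-\gamma}.
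\end{equation}

\begin{lem}\label{lem:merge}
For $\alpha,\beta\neq\gamma$, there are distinguished triangles on $\Gm$
\begin{align*}
K_{\alpha,\gamma}*K_{\gamma,\beta}&\to\ku{-1}^\gamma J(\beta-\gamma,\gamma-\alpha)\otimes K_{\alpha,\beta}\to\ku w^\gamma&&(\alpha\neq\beta),\\
K_{\alpha,\gamma}*K_{\gamma,\alpha}&\to\LL\otimes\one_{\{1\}}\to\ku w^\gamma\oplus\ku w^\alpha .
\end{align*}
\end{lem}

\begin{proof}
Put $x_1=1/z$ and $x_2=wz$. By \eqref{eq:inf}, the convolution is the integral over $z\in\Gm$ of
\[ \ku w^\gamma\ku{1-z}^{\gamma-\alpha}\ku{1-wz}^{\beta-\gamma}, \]
extended by zero where $(1-z)(1-wz)=0$.

Suppose that $\alpha\neq\beta$. The integrand extends to $z=0$, with value $\ku w^\gamma$, so it suffices to compute its integral over $z\in\A^1$. At $w=1$ this vanishes by \eqref{eq:orth}. Over $w\neq1$, substitute $y=(1-wz)/(1-w)$, so that $1-y=-w(1-z)/(1-w)$. The integrand becomes
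\[ \ku{-1}^\gamma K_{\alpha,\beta}(w)\,\ku y^{\beta-\gamma}\ku{1-y}^{\gamma-\alpha}, \]
which gives the middle term.

Suppose that $\alpha=\beta$. The integrand is $\ku w^\gamma\ku{(1-wz)/(1-z)}^{\alpha-\gamma}$. It extends to $z=0$ and $z=\infty$, with values $\ku w^\gamma$ and $\ku w^\alpha$. Its integral over $z\in\PP^1$ vanishes for $w\neq1$ by \eqref{eq:orth}, and at $w=1$ it is $h(\PP^1\smallsetminus\{1\})=\LL$.
\end{proof}

\section{Motives of the cyclic covers}

In this section, we compute $\int_{D_\sigma}\cL$ for every face $\sigma$ and deduce the results of the introduction. Through \S\ref{sec:nondeg}, we fix $\bal,\bbe$ and work at the generic point of $T_d$. In formulas for classes, $L$ stands for $[\LL]$.

\subsection{Integrals over orbits}

Define $G_k(\gamma)$ to be $\one$, $\one[-1]$, $\mathbf G$ or $0$, according as $\alpha_k,\beta_k,\gamma$ fall in the first, second, third or fourth case of Lemma \ref{lem:mellin}. Its class $g_k(\gamma)$ is $1$, $-1$, $L-1$ or $0$. A \emph{$\gamma$-staircase} is a staircase $s$ with $\alpha_i=\gamma=\beta_j$ for all $(i,j)\in s$. If $I\not\subseteq\Delta$ then $\cL$ vanishes on $D_I$, so only subsets $I\subseteq\Delta$ matter.

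\begin{lem}\label{lem:orbit}
Let $s\cup I$ be a face with $I\subseteq\Delta$.

\textup{(a)} Suppose that $s\neq\emptyset$. Then $\int_{O_s\cap D_I}\cL=0$ unless $s$ is a $\gamma$-staircase for some $\gamma$, in which case
\[ \int_{O_s\cap D_I}\cL\simeq\Psi_\gamma\otimes\mathbf G^{\otimes(r(s)-1)}\otimes\bigotimes_{k\notin P(s)\cup Q(s)\cup I}G_k(\gamma). \]

\textup{(b)} If $j\in\Delta\smallsetminus I$ and $\gamma=\alpha_j$, then $\int_{V\cap D_I}\cL\simeq\Psi_\gamma\otimes\bigotimes_{k\notin I\cup\{j\}}G_k(\gamma)$.
\end{lem}

\begin{proof}
(a) The motive $\cL$ vanishes on $O_s$ unless $\alpha_i=\beta_j$ for all $(i,j)\in s$. In that case, let $\gamma_l$ be the common value on the $l$th component of the forest. The functions $1-x_i$ for $i\in P$ and $1-1/x_j$ for $j\in Q$ equal $1$ on $O_s$. So by \eqref{eq:inf},
\[ \cL|_{O_s}=\bigotimes_l\ku{\xi_l}^{\gamma_l}\bigotimes_{k\notin P\cup Q}K_{\alpha_k,\beta_k}(x_k). \]
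Put $\gamma=\gamma_1$ and eliminate $\xi_1$ by \eqref{eq:orbit}. In the remaining coordinates, which are independent, we get
\[ \ku{(-1)^nt}^{-\gamma}\bigotimes_{l\geq2}\ku{\xi_l}^{\gamma_l-\gamma}\bigotimes_{k\notin P\cup Q}K_{\alpha_k,\beta_k}(x_k)\ku{-x_k}^{-\gamma}. \]
The integral over $\xi_l$ is $\mathbf G$ if $\gamma_l=\gamma$ and $0$ otherwise. For $k\in I$, setting $x_k=1$ gives $\ku{-1}^{\alpha_k-\gamma}$. For the other $k$, we apply Lemma \ref{lem:mellin}. The Jacobi and Kummer factors combine to \eqref{eq:psi}. Here note that for $k\in\Delta\smallsetminus I$, either $\alpha_k=\gamma$ or both sides vanish.

(b) Eliminate $x_j$ in place of $\xi_1$.
\end{proof}

Part (b) with $I=\emptyset$ is the motivic form of the two degenerate cases of the theorem of Kelly--Voight.

For a face $\sigma=s\cup I$ different from $\Delta$, put $N_{\sigma,\gamma}=0$ if $I\not\subseteq\Delta$, and otherwise
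\begin{equation}\label{eq:Nsigma}
N_{\sigma,\gamma}(L)=\sum_{s'}(L-1)^{r(s')-1}\prod_{k\notin P(s')\cup Q(s')\cup I}g_k(\gamma),
\end{equation}
where $s'\supseteq s$ runs over the $\gamma$-staircases with $P(s')\cup Q(s')$ disjoint from $I$. The term $s'=\emptyset$ occurs only when $I\subsetneq\Delta$. Then some $g_k(\gamma)$ in the product is $L-1$ or $0$, so this term too is a polynomial.

\begin{prop}\label{prop:strata}
For every face $\sigma\neq\Delta$, we have $N_{\sigma,\gamma}\in\Z_{\geq0}[L]$ and
\[ \int_{D_\sigma}\cL\simeq\bigoplus_\gamma\Psi_\gamma\otimes N_{\sigma,\gamma}(\LL). \]
\end{prop}

\begin{proof}
Stratify $D_\sigma$ by the sets $O_{s'}\cap D_I$ with $s'\supseteq s$. By Lemma \ref{lem:orbit}, the integral lies in $\cA^+$ and has class $\sum_\gamma[\Psi_\gamma]N_{\sigma,\gamma}$. At most one $\gamma$ contributes, since $\gamma$ is determined by any element of $s$, or of $\Delta\smallsetminus I$. Apply Lemma \ref{lem:eigen} and Corollary \ref{cor:crit}.
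\end{proof}

\subsection{Summing over the boundary}

Let $b_\gamma(L)$ be the sum \eqref{eq:Nsigma} with $I=\emptyset$, taken over all \emph{nonempty} $\gamma$-staircases. By Lemma \ref{lem:orbit}(a),
\begin{equation}\label{eq:bdry}
\int_{\Vb\smallsetminus V}\cL\in\cA^+\qquad\text{and}\qquad\Bigl[\int_{\Vb\smallsetminus V}\cL\Bigr]=\sum_\gamma[\Psi_\gamma]\,b_\gamma .
\end{equation}

\begin{lem}\label{lem:count}
Write $u,v,e$ for $u_\gamma,v_\gamma,e_\gamma$.

\textup{(a)} If the parameters are nondegenerate, then $b_\gamma=(-1)^{u+v}\sum_{0\leq k<\min(u,v)}L^k$.

\textup{(b)} If $\Delta\neq\emptyset$, then $N_{\emptyset,\gamma}=N_\gamma$ when the parameters are isotypically degenerate for $\gamma$, and $N_{\emptyset,\gamma}=0$ otherwise.
\end{lem}

\begin{proof}
If $\alpha_k\neq\gamma$ for some $k\in\Delta$, then every term contains the factor $g_k(\gamma)=0$. So assume that $\alpha_k=\gamma$ for all $k\in\Delta$.

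Fix disjoint nonempty sets $P,Q$ of sizes $p,q$. The staircases with $P(s)=P$ and $Q(s)=Q$ correspond to the lattice paths from $(1,1)$ to $(p,q)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$, and $r(s)-1$ is the number of diagonal steps. So $\sum_s(L-1)^{r(s)-1}$ is the coefficient of $z_1^{p-1}z_2^{q-1}$ in
\[ \frac1{1-z_1-z_2-(L-1)z_1z_2}=\sum_{k\geq0}\frac{(Lz_1z_2)^k}{(1-z_1)^{k+1}(1-z_2)^{k+1}}. \]
This coefficient is $\sum_k\binom{p-1}k\binom{q-1}kL^k$. It is also the constant term in $z$ of $\sx^{p-1}\sy^{q-1}$, where $\sx=1+z$ and $\sy=1+L/z$.

Now sum $\sx^{\#P}\sy^{\#Q}\prod_{k\notin P\cup Q}g_k(\gamma)$ over all disjoint $P\subseteq\{i:\alpha_i=\gamma\}$ and $Q\subseteq\{j:\beta_j=\gamma\}$. The result is
\[ \Phi(\sx,\sy)=(\sx-1)^u(\sy-1)^v(\sx+\sy+L-1)^e. \]
Removing the terms in which $P$ or $Q$ is empty, we find that $b_\gamma$ is the constant term of
\begin{equation}\label{eq:CT}
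\frac{\Phi(\sx,\sy)-\Phi(\sx,0)-\Phi(0,\sy)+\Phi(0,0)}{\sx\sy}.
\end{equation}
If $e=0$, this expression equals $(-1)^{u+v}\sum_{0\leq k<u}(-z)^k\sum_{0\leq k<v}(-L/z)^k$, which gives (a).

Let $e\geq1$. We may take $L$ real with $0<L<1$, and compute the constant term as the mean over $|z|=\sqrt L$. For a polynomial $\phi$, the mean of $\phi(z)/(\sx\sy)$ is
\[ \frac1{2\pi i}\oint\frac{\phi(z)\,dz}{(1+z)(z+L)}=\frac{\phi(-L)}{1-L}. \]
Hence $\Phi(\sx,0)=(-1)^vz^u(z+L)^e$ contributes $0$ to the mean of \eqref{eq:CT}. So does $\Phi(0,\sy)$, by the symmetry $z\mapsto L/z$. The term $\Phi(0,0)$ contributes $-(-1)^{u+v}(L-1)^{e-1}$, which cancels the term $s'=\emptyset$ of $N_{\emptyset,\gamma}$. Finally, $\sx+\sy+L-1=\sx\sy$. So $N_{\emptyset,\gamma}$ is the constant term of $z^u(L/z)^v(1+z)^{e-1}(1+L/z)^{e-1}$, which is $N_\gamma$.
\end{proof}

\subsection{The hypergeometric stratum}\label{sec:nondeg}

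It remains to treat the face $\sigma=\Delta$. This is where the boundary cancels the terms of lower weight.

\begin{thm}\label{thm:heart}
If $\Delta\neq[n]$, then $\int_{D_\Delta}\cL\simeq\Hred(\bal,\bbe)$, for any choice of moves.
\end{thm}

\begin{proof}
The cones of the staircase fan on which $w_k=0$ for all $k\in\Delta$ form the staircase fan of $[n]\smallsetminus\Delta$. So $D_\Delta$ is the scheme $\Vb$ for these indices, and $\cL$ restricts to the corresponding motive twisted by $\bigotimes_{k\in\Delta}\ku{-1}^{\alpha_k}$. This accounts for the moves (R0), and we may assume that $\Delta=\emptyset$.

Put
\[ \cK=K_{\alpha_1,\beta_1}*\dots*K_{\alpha_n,\beta_n},\qquad C=\int_V\cL=\cK|_{w=1/t},\qquad\Cb=\int_{\Vb}\cL . \]
For the empty list we take $\cK=\one_{\{1\}}$ and $C=\Cb=0$; this is consistent because $t\neq1$. Consider one move (R1) or (R2), with factor $F$, and mark the objects of the new list with a prime. In view of \eqref{eq:H}, it suffices to prove that $\Cb\simeq F\otimes\Cb{}'$. Both sides are Chow motives, and we verify the hypotheses of Proposition \ref{prop:crit}.

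Let $R=\{\gamma\}$ for (R1) and $R=\{\gamma,\alpha\}$ for (R2). The move lowers $u_\delta$ and $v_\delta$ by one for $\delta\in R$, and does not change them for $\delta\notin R$. Convolve the triangle of Lemma \ref{lem:merge} with the other $n-2$ factors. By \eqref{eq:convkummer} and Lemma \ref{lem:mellin}, we get a triangle
\begin{equation}\label{eq:tri}
\cK\to F\otimes\cK'\to\bigoplus_{\delta\in R}\ku{tw}^\delta\otimes\Psi_\delta[2-u_\delta-v_\delta].
\end{equation}
At $w=1/t$ the third term lies in $\cA^+$, since $u_\delta,v_\delta\geq1$ for $\delta\in R$. Together with \eqref{eq:bdry} and the octahedral axiom, this shows that the cones of $C\to\Cb$ and of $C\to F\otimes C'\to F\otimes\Cb{}'$ lie in $\cA^+$.

We now compare classes. By the K\"unneth formula and Lemma \ref{lem:mellin},
\begin{equation}\label{eq:mellinK}
\int_{\Gm}\cK\ku{tw}^{-\delta}\simeq\Psi_\delta[-u_\delta-v_\delta].
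\end{equation}
Let $m_\delta$ be the class of this object, and let $S_\delta=\sum_{0\leq k<\min(u_\delta,v_\delta)}L^k$. By \eqref{eq:bdry} and Lemma \ref{lem:count}(a),
\[ [\Cb]=[C]+\sum_\delta m_\delta S_\delta,\qquad[\Cb{}']=[C']+\sum_\delta m'_\delta S'_\delta . \]
Restricting \eqref{eq:tri} to $w=1/t$ gives $[F][C']=[C]+\sum_{\delta\in R}m_\delta$. Integrating \eqref{eq:tri} against $\ku{tw}^{-\delta}$ and using \eqref{eq:orth} gives
\[ [F]\,m'_\delta=m_\delta\quad(\delta\notin R),\qquad[F]\,m'_\delta=m_\delta+(L-1)m_\delta=Lm_\delta\quad(\delta\in R). \]
Finally, $S_\delta=S'_\delta$ for $\delta\notin R$, and $S_\delta=1+LS'_\delta$ for $\delta\in R$. Therefore
\[ [F][\Cb{}']=[C]+\sum_{\delta\in R}m_\delta(1+LS'_\delta)+\sum_{\delta\notin R}m_\delta S'_\delta=[\Cb].\qedhere \]
\end{proof}

\subsection{Proof of the main results}

By Lemmas \ref{lem:spread} and \ref{lem:eigen}, Proposition \ref{prop:strata} and Theorem \ref{thm:heart} hold over all of $T_d$. In particular, $\Hred$ is independent of the moves. The geometric assertions of both main theorems were proved in \S\ref{sec:models}.

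\begin{proof}[Proof of Theorem \ref{thm:proj}]
Apply Lemma \ref{lem:eigen} with $\sigma=\emptyset$. If $\ba/d,\bb/d$ is nondegenerate, use Theorem \ref{thm:heart}. Otherwise, use Proposition \ref{prop:strata} and Lemma \ref{lem:count}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Substitute Lemma \ref{lem:eigen} into Proposition \ref{prop:res}, and evaluate each integral by Proposition \ref{prop:strata} or Theorem \ref{thm:heart}. We obtain the decomposition with
\begin{equation}\label{eq:AB}
A_d=\ell_\Delta,\qquad B_{d,\gamma}=\sum_{\sigma\neq\Delta}\ell_\sigma N_{\sigma,\gamma}.
\end{equation}
Here $\ell_\sigma$ is given by \eqref{eq:localh}, while $\Delta$ and the polynomials \eqref{eq:Nsigma} are formed with $\ba/d,\bb/d$. If $\Delta=[n]$, then $\Hred=0$ and we put $A_d=0$. The last assertions hold because $\ell_\emptyset=1$, and because $\cL$ vanishes on $D$ for primitive parameters.
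\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
In the nondegenerate case, $\Hred$ has cohomology only in degree $n-1$. In the isotypic case, $\Psi_\gamma$ has cohomology only in degree $w_\gamma$. So (a) is the $\ell$-adic realization of Theorem \ref{thm:proj}.

For (b), work over $\C$, where the summands correspond to the parameters $k\ba/m,k\bb/m$. The classical description of differentials on Fermat curves shows that $J(\lambda,\mu)$ has Hodge type $(p,1-p)$ with $p=\{\lambda\}+\{\mu\}-\{\lambda+\mu\}$, where braces denote fractional parts. (This holds for one of two complex conjugate embeddings of $E$, which we fix. The choice does not affect the total.) Call $p$ the \emph{index}. Then $J(\alpha_k-\gamma,\gamma-\beta_k)$ has index $1$ exactly when $\gamma$ lies in the arc from $\alpha_k$ to $\beta_k$. So $\Psi_\gamma$ has index $\rho(\gamma)$, which settles the isotypic case.

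In the nondegenerate case, view $\rho$ as a step function on $\R/\Z$. Its left and right limits at $\gamma$ are $\rho(\gamma)+v_\gamma$ and $\rho(\gamma)+u_\gamma$. So the formula asserts that $h^{p,n-1-p}(\Hred)$ is the number of jumps of $\rho$ from a value at most $p$ to a value at least $p+1$. Away from finitely many points, a move (R1) or (R2) lowers $\rho$ by a constant, namely the index of its factor. We may therefore assume that the parameters are primitive.

The construction of $\cK$ and the formula \eqref{eq:mellinK} hold verbatim for mixed Hodge modules \cite{Sai}. Over $w\neq1$ we have $\cK=\cV[1-n]$, where $\cV$ is the hypergeometric variation of Hodge structure. The unipotent part of the local monodromy of $\cV_\gamma=\cV\ku w^{-\gamma}$ is a single Jordan block of size $u_\gamma$ at $0$, and of size $v_\gamma$ at $\infty$ (see \cite[\S5.3, Theorem 8.4.2]{Katz} and \cite{BH}).

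Suppose that $u_\gamma>0$. Then $v_\gamma=0$, so $\cV_\gamma$ has no invariants at $\infty$ and no global sections. There is an exact sequence of mixed Hodge structures
\[ H^{n-1}(\Gm,\cK\ku w^{-\gamma})\to\{\text{invariants of $\cV_\gamma$ at $0$}\}\to H^n_c(\Gm,\cK\ku w^{-\gamma}). \]
The first map factors through the global sections of $\cV_\gamma$, so it is zero. By \eqref{eq:mellinK}, the last term is a line of index $\rho(\gamma)$, and hence so is the middle term. The logarithm of monodromy has type $(-1,-1)$. So in the limit mixed Hodge structure, the Jordan block has indices $\rho(\gamma),\dots,\rho(\gamma)+u_\gamma-1$. The limit Hodge filtration has the same graded dimensions as the Hodge filtration of a fiber \cite{Sch}. Summing over $\gamma$ gives the formula.
\end{proof}

\subsection{Other smooth models}

\begin{prop}\label{prop:min}
Let $t\in\C\smallsetminus\{0,1\}$. Let $X'$ be a smooth projective compactification of $Y_t$ on which every $x_i$ extends to a morphism to $\PP^1$.

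\textup{(a)} The graded Hodge structure $H^*(\Xb_t)$ is a direct summand of $H^*(X')$.

\textup{(b)} Suppose that $I\subsetneq[n]$ has two elements and that its cone is not smooth for $\Lambda_m$. Then $H^*(\Xb_t)\oplus H^{*-2}(Z_{I,t})(-1)$ is a direct summand of $H^*(X')$.
\end{prop}

\begin{proof}
Let $X_0$ be the normalization in $Y_t$ of the closure of $U_t$ in $(\PP^1)^n$. We have birational morphisms $\phi\colon X'\to X_0$ and $\Xb_t\to X_0$, and the second is an isomorphism over $V_t$. Consider the locus where exactly $p\geq1$ given coordinates are $0$ and exactly $q\geq1$ given coordinates are $\infty$. It has codimension $p+q-1$. By \eqref{eq:orbit}, the fibers of $\Xb_t\to X_0$ over it have dimension at most $\max_sr(s)-1=\min(p,q)-1$. So this map is small. Since $\Xb_t$ is a rational homology manifold, $H^*(\Xb_t)$ is the intersection cohomology $IH^*(X_0)$. The decomposition theorem \cite{Sai} for $\phi$ gives (a).

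Let $Z_0$ be the image of $Z_{I,t}$ in $X_0$. The same argument gives $H^*(Z_{I,t})=IH^*(Z_0)$. The normal variety $X_0$ is singular along $Z_0$, which has codimension $2$. By Zariski's main theorem, the fibers of $\phi$ over a dense open subset of $Z_0$ are curves. There $R^2\phi_*\Q(1)$ is the permutation local system on their components, so it has a constant summand. Now $\phi$ is an isomorphism outside codimension $2$ in $X_0$, and the intersection complex of $X_0$ is constant over $V_t$. So in the decomposition theorem, this local system comes from summands whose supports are components of $Z_0$. The constant summand contributes $IH^{*-2}(Z_0)(-1)$, which gives (b).
\end{proof}

\section{Examples}

We finish with two examples. In each, the divisor $d=1$ has $u_0=v_0=0$ and $e_0=n$, and contributes $h(\Vb)=N_0(\LL)$ with $N_0=\sum_k\binom{n-1}k^2L^k$.

\subsection{Surface}

Let $m=2$, $\ba=(1,1,1)$ and $\bb=(0,0,0)$. Theorem \ref{thm:proj} gives
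\[ h(\Xb)\simeq\one\oplus\LL^{\oplus4}\oplus\LL^2\oplus\HH(\tfrac12,\tfrac12,\tfrac12;0,0,0). \]
All $c_{ij}$ are odd. There are $6+6+3=15$ faces with two elements, and each gives a node of $\Xb_t$. Subdividing each of these cones once gives $\ell_\sigma=L$, so $h(\Xt)\simeq h(\Xb)\oplus\LL^{\oplus15}$. The second Betti number of $\Xt_t$ is therefore $4+3+15=22$. This agrees with the geometry: $\Vb_t$ is a del Pezzo surface of degree $6$ and $D\sim-2K_{\Vb_t}$, so $\Xt_t$ is a K3 surface.

\subsection{Threefold}\label{sec:threefold}

Let $m=4$, $\ba=(0,1,1,1)$ and $\bb=(2,3,0,0)$. For $d=4$ the parameters are nondegenerate but not primitive, and (R1) replaces $(\frac14,0),(0,\frac12)$ by $(\frac14,\frac12)$. For $d=2$ they are degenerate but not isotypic. So
\[ h(\Xb)\simeq\one\oplus\LL^{\oplus9}\oplus(\LL^2)^{\oplus9}\oplus\LL^3\oplus\Ind_4\bigl(J(\tfrac12,\tfrac34)\otimes\HH(\tfrac14,\tfrac14,\tfrac14;\tfrac12,\tfrac34,0)\bigr). \]
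The factor for $d=4$ in \cite{KV} has degree $8$ over $\Q$ and mixed weight. On $\Xb$ it is replaced by a pure motive of rank $6$, whose Hodge numbers are $(1,2,2,1)$ by Corollary \ref{cor:real}(b).

Since $c_{11}=c_{22}=2$, the cone of $I=\{1,2\}$ is not smooth. The stratum $Z_I$ is a family of genus one curves, and by Theorem \ref{thm:heart} its motive in degree one is
\[ \Hred(\ba/2,\bb/2)=\ku{-1}^{1/2}\otimes\HH(\tfrac12,\tfrac12;0,0). \]
This is a quadratic twist of the motive of the Legendre family. By Proposition \ref{prop:min}(b), every model $X'$ as in that proposition contains its Tate twist in $H^3$, in addition to $H^3(\Xb_t)$. So the divisor $d=2$, which contributes nothing to $X$ or to $\Xb$, forces a hypergeometric summand in all of these smooth models.

\end{document}
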